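\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[round]{natbib}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cQ}{\overline{\mathcal{Q}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\rch}{re}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\tikzset{ob/.style={circle,draw,thick,minimum size=7mm,inner sep=0.3mm},
         lt/.style={ob,color=red}, ed/.style={->,>=stealth,thick}}

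\title{Latent projection for quantum Bayesian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the latent variables of a Bayesian network are classical, the model for the observed variables depends only on a hyper-graph called the mDAG. This fails for quantum latent variables, and it has been an open problem to describe the quantum models that share an mDAG. We show that no finite description exists. With four observed variables, the models sharing one mDAG already contain the homomorphism order of finite directed graphs, and the separations between them tolerate noise.

We also give a latent projection that is valid in the quantum case, in which several faces may have the same vertices, and prove that it determines the closure of the model. Finally we settle two problems of Centeno and Wolfe. Their 64 variants of the tetrahedron network are all distinct. Their network with three bipartite intermediate latents approximates every distribution of the network with one tripartite intermediate latent. It attains exactly the distribution they conjectured to separate the two, although there are others that it cannot attain in finite dimensions.
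\end{abstract}

\section{Introduction}

A directed acyclic graph (DAG) with latent vertices defines a set of distributions for its observed variables. Infinitely many such graphs have the same observed vertices, but \citet{evans16} showed that they give only finitely many models. His \emph{latent projection} replaces the hidden part of the graph by a simplicial complex, which records the sets of observed vertices with a hidden common cause. The resulting hyper-graph, the \emph{mDAG}, determines the model.

In physics the same DAGs are used with latent vertices that prepare and process quantum systems \citep{hlp14}. Here the mDAG is not enough, because a latent vertex with parents can do things that its children cannot imitate separately \citep{wolfe21}. \citet{aws24} asked what governs equivalence in this setting, and \citet{cw24} asked how to construct all the distinct quantum models with a given mDAG. The latter authors also posed, as their main challenge, the question of whether the two graphs in Figure \ref{fig:cw} are equivalent.

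\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\node[ob] (x) at (-1.4,2.8) {$x$}; \node[ob] (a) at (-1.4,0) {$a$};
\node[lt] (l) at (0,2.8) {$\lambda$}; \node[ob] (y) at (2.6,2.8) {$y$};
\node[lt] (u) at (1.3,1.4) {$u$};
\node[ob] (b) at (0,0) {$b$}; \node[ob] (c) at (1.3,0) {$c$}; \node[ob] (d) at (2.6,0) {$d$};
\foreach \s/\t in {l/a,l/u,u/b,u/c,u/d} \draw[ed,red] (\s)--(\t);
\foreach \s/\t in {x/a,y/u} \draw[ed,blue] (\s)--(\t);
\node at (0.6,-0.9) {(a)};
\end{scope}
\begin{scope}[xshift=6.8cm]
\node[ob] (x) at (-1.4,2.8) {$x$}; \node[ob] (a) at (-1.4,0) {$a$};
\node[lt] (l) at (0,2.8) {$\lambda$}; \node[ob] (y) at (2.6,2.8) {$y$};
\node[lt] (p) at (0,1.4) {$u_{bc}$}; \node[lt] (q) at (1.3,1.4) {$u_{bd}$};
\node[lt] (r) at (2.6,1.4) {$u_{cd}$};
\node[ob] (b) at (0,0) {$b$}; \node[ob] (c) at (1.3,0) {$c$}; \node[ob] (d) at (2.6,0) {$d$};
\foreach \s/\t in {l/a,l/p,l/q,l/r,p/b,p/c,q/b,q/d,r/c,r/d} \draw[ed,red] (\s)--(\t);
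\foreach \s/\t in {x/a,y/p,y/q,y/r} \draw[ed,blue] (\s)--(\t);
\node at (0.6,-0.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The DAG $\D_{\rm tri}$ and (b) the DAG $\D_{\rm bi}$. Latent vertices are red.}
\label{fig:cw}
\end{figure}

In this paper we show that the number of quantum models is infinite as soon as there are four observed variables (Theorem \ref{thm:hom} and Corollary \ref{cor:inf}). No class of hyper-graphs on the observed vertices, with finitely many kinds of edge, can therefore represent them. Latent projection can nevertheless be rescued. One must record each connected piece of the hidden common past of a set of vertices, and not merely whether that past is empty. The resulting object determines the model up to closure (Theorem \ref{thm:proj}).

We then resolve the challenge in Figure \ref{fig:cw}. The two models have the same closure, so no experiment of finite precision separates them (Theorem \ref{thm:pairs}), but as sets of exactly realizable distributions they differ (Proposition \ref{prop:exact}). We also confirm the conjecture that the 64 variants of the tetrahedron are distinct (Theorem \ref{thm:tetra}). We do not obtain a criterion that decides equivalence for every pair of DAGs.

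Section \ref{sec:qbn} defines the models, and Section \ref{sec:inter} covers earlier work and two reductions. The new projection appears in Section \ref{sec:cells}. Section \ref{sec:pairs} treats Figure \ref{fig:cw}, Section \ref{sec:four} treats four observed variables, and Section \ref{sec:disc} lists what remains open. The separations of Section \ref{sec:four} are proved in the appendix.

\section{Quantum Bayesian Networks} \label{sec:qbn}

Let $\D$ be a DAG with observed vertices $V$ and latent vertices $U$. Each observed variable $X_v$ takes finitely many values, and all Hilbert spaces are finite-dimensional. Distances between channels are measured in the diamond norm. We follow the framework of \citet{hlp14}.

\begin{dfn}
A \emph{realization} of $\D$ assigns a Hilbert space, called a \emph{wire}, to each edge leaving a latent vertex. For each value of its observed parents, a latent vertex is given a channel from its incoming to its outgoing wires, and an observed vertex $v$ is given a measurement (POVM) $M_v$ on its incoming wires. Let $\rho(x_V)$ be the state that the latent vertices deliver to $V$ when their observed parents are held at the values $x_V$. The observed distribution is
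\begin{equation} \label{eq:born}
P(x_V)=\tr\Big[\rho(x_V)\bigotimes_{v\in V}M_v(x_v\,|\,x_{\pa(v)\cap V})\Big].
\end{equation}
The \emph{quantum model} $\Q(\D)$ consists of all such distributions, on all finite state-spaces. Taking the closure on each state-space gives the \emph{closed model} $\cQ(\D)$.
\end{dfn}

\begin{dfn}
A latent vertex is a \emph{root} if it has no parents, and is \emph{intermediate} otherwise. A directed path is \emph{hidden} if all its non-endpoints are latent. The \emph{reach} $\rch(u)$ of $u\in U$ is the set of $v\in V$ to which there is a hidden path from $u$.

The \emph{mDAG} $\G$ of $\D$ has vertices $V$, with $w\to v$ whenever there is a hidden path from $w$ to $v\ne w$. Its faces are the singletons and the non-empty subsets of reaches. The \emph{canonical DAG} $\bar\G$ keeps these directed edges, and has a root with children $S$ for each maximal face $S$ of size at least two.
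\end{dfn}

Latent vertices with empty reach do not affect (\ref{eq:born}), so we assume there are none. Systems and classical values can be forwarded along hidden paths, and hence $\Q(\bar\G)\subseteq\Q(\D)$.

\begin{rmk} \label{rmk:dilate}
In the particular graphs for which we prove separations, we may assume that roots prepare pure states, intermediate vertices apply unitaries, and measurements of wires are projective. To arrange this, dilate every operation, let an ancestral root supply each ancilla, and forward each discarded system to an observed vertex that ignores it.
\end{rmk}

\section{Intermediate Latent Variables} \label{sec:inter}

\subsection{Existing Results}

For classical latent variables $\D$ and $\bar\G$ have the same model \citep{evans16}. The first quantum counterexample is due to \citet{wolfe21}. \citet{cw24} separated several further graphs with a common mDAG, including some variants of the tetrahedron, using monogamy relations and semidefinite programming. They noted that quantum inflation cannot tell the graphs in Figure \ref{fig:cw} apart, and asked what is gained by composing intermediate latents in sequence. \citet{centeno26} group latent vertices by their observed descendants, to obtain one network that dominates all four-party networks without a common cause.

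Our simulations use the instantaneous measurements of \citet{vaidman03} and \citet{bk11}. With related teleportation protocols, \citet{dolev19} removed all intermediate gates from a spacetime circuit, assuming that entanglement can be shared between arbitrary points. In a Bayesian network that assumption would add a global common cause, so we may use only the entanglement that the graph itself supplies.

Our separations start from an argument of \citet{evans16}: variables that nearly agree must nearly be functions of the latent variables they all share. We prove a quantum version, and combine it with the device of \citet{fritz12}, in which shared random bits serve as the settings of a Bell test.

\subsection{Reduction}

The first reduction is elementary, and is the kind of grouping used by \citet{centeno26}.

\begin{lem} \label{lem:merge}
Let $\D,\D'$ have observed vertices $V$, and let $\phi$ map the vertices of $\D$ to those of $\D'$, fixing each element of $V$. Suppose that
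\begin{enumerate}[(i)]
\item for each edge $a\to b$ of $\D$, either $\phi(a)=\phi(b)$ or $\phi(a)\to\phi(b)$ in $\D'$; and
\item if $\phi$ sends a latent vertex to $v\in V$, then it sends all its children to $v$.
\end{enumerate}
Then $\Q(\D)\subseteq\Q(\D')$.
\end{lem}

\begin{proof}
Let each vertex of $\D'$ perform the composite of the operations in its preimage. By (i) it can receive the inputs it needs. By (ii), each latent vertex in the preimage of $v\in V$ is an ancestor of $v$, and no wire leaves that preimage, so the composite at $v$ is a measurement. The value of (\ref{eq:born}) is unchanged.
\end{proof}

The second reduction rests on the following published result.

\begin{thm}[\citealp{vaidman03,bk11}] \label{thm:bk}
Let $M$ be a POVM on $L_1\otimes L_2$, and $\epsilon>0$. There are a state on auxiliary systems $L_1'\otimes L_2'$, POVMs on $L_1\otimes L_1'$ and on $L_2\otimes L_2'$, and a function of their two outcomes, such that the resulting measurement of $L_1\otimes L_2$ is within $\epsilon$ of $M$.
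\end{thm}

\begin{lem} \label{lem:inst}
Let $\Gamma$ be a connected undirected graph, and $\epsilon>0$. Let $\Phi$ be a channel with several input and output systems, each assigned to a vertex of $\Gamma$. Then $\Phi$ is within $\epsilon$ of a channel of the following form.
\begin{enumerate}[(i)]
\item The two ends of each edge share a fixed state.
\item Each vertex acts on its own systems, producing its assigned outputs and a classical \emph{record}.
\item Each output undergoes a unitary \emph{correction}, determined by all the records.
\end{enumerate}
\end{lem}

\begin{proof}
First, any joint POVM can be approximated by local POVMs and a function of their outcomes. Indeed, take a leaf of a spanning tree and apply Theorem \ref{thm:bk} to the leaf and the rest, placing the second auxiliary system at the leaf's neighbour. The second POVM is a joint POVM on a smaller tree, so the claim follows by induction.

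Now let one vertex prepare a maximally entangled pair for each output of $\Phi$. Consider the joint POVM that applies $\Phi$, and then makes a generalized Bell measurement on each output together with the first half of its pair. This teleports the outputs to the second halves, up to Pauli operators determined by the outcome. Approximate this POVM as above. The second halves are moved to their assigned vertices by teleportation along edges, with the Bell outcomes added to the records and all corrections postponed to step (iii).
\end{proof}

\section{Cellular mDAGs} \label{sec:cells}

Lemma \ref{lem:inst} suggests that a connected set of latent vertices can act as a single vertex, as far as their common observed descendants are concerned. Different connected sets may have the same descendants, so we need a structure that allows repeated faces.

\begin{dfn}
A \emph{cellular mDAG} $\K$ over $V$ is a finite set of \emph{cells}. Each cell $c$ has a non-empty \emph{type} $S(c)\subseteq V$, a set of \emph{parents} $\pa(c)\subseteq V$, and a \emph{restriction} $c|_S$ of type $S$ for each non-empty $S\subseteq S(c)$. We require that
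\begin{enumerate}[(i)]
\item there is exactly one cell of type $\{v\}$, which we identify with $v$;
\item $c|_{S(c)}=c$, and $(c|_S)|_{S'}=c|_{S'}$ for $S'\subseteq S$;
\item $\pa(c)\subseteq\pa(c|_S)$;
\item the edges $w\to v$, for $v\in V$ and $w\in\pa(v)$, form a DAG.
\end{enumerate}
A \emph{homomorphism} $\phi:\K\to\K'$ preserves types and restrictions, and satisfies $\pa(c)\subseteq\pa(\phi(c))$.

The \emph{canonical DAG} $\bar\K$ has the cells as vertices, those outside $V$ being latent. Its edges are $c\to c|_S$ for $S\subsetneq S(c)$, and $w\to c$ for $w\in\pa(c)$.
\end{dfn}

Conditions (i) and (ii) describe a simplicial poset, and (iii) and (iv) ensure that $\bar\K$ is acyclic.

\subsection{Latent Projection}

\begin{dfn}
Let $\D$ have mDAG $\G$, and put $U_S=\{u\in U: S\subseteq\rch(u)\}$. The \emph{quantum latent projection} $\mathfrak q(\D)$ has the following cells.
\begin{itemize}
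\item Each $v\in V$ is a cell, with parents $\pa_\G(v)$.
\item For $|S|\ge2$, each connected component $K$ of the subgraph induced on $U_S$ (ignoring directions) gives a cell $(S,K)$ of type $S$, with parents $\pa_\D(K)\cap V$.
\end{itemize}
For $|S'|\geq 2$, the restriction of $(S,K)$ to $S'\subseteq S$ is given by the component of $U_{S'}$ containing $K$.
\end{dfn}

The types that occur in $\mathfrak q(\D)$ are exactly the faces of $\G$.

\begin{thm} \label{thm:proj}
If $\K=\mathfrak q(\D)$, then $\Q(\D)\subseteq\Q(\bar\K)\subseteq\cQ(\D)$. Consequently, if there is a homomorphism $\mathfrak q(\D)\to\mathfrak q(\D')$, then $\cQ(\D)\subseteq\cQ(\D')$.
\end{thm}

\begin{proof}
Send $u\in U$ to the cell of type $\rch(u)$ whose component contains $u$, or to $v$ if $\rch(u)=\{v\}$. If $u\to w$ are latent then they are adjacent in $U_{\rch(w)}$, so the image of $w$ is a restriction of the image of $u$. The conditions for edges with an observed endpoint are immediate, and Lemma \ref{lem:merge} gives the first inclusion.

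For the second, take a realization of $\bar\K$. We simulate its latent cells in stages, in order of decreasing size of type. After the stage for $c=(S,K)$, each wire leaving $c$ will be held by a vertex of $K$, up to a correction determined by records held in $K$.

When that stage begins, every latent parent $(S',K')$ of $c$ has been treated, and $K'\subseteq K$. So the vertices of $K$ jointly hold the wires entering $c$ and the records needed to correct them. They also hold the values of $\pa(c)$. Consider the channel that reads copies of these classical data, corrects the incoming wires, and applies the channel of $c$. Carry out steps (i) and (ii) of Lemma \ref{lem:inst} for this channel on the connected graph $K$. This completes the stage.

All of this can be done in $\D$. The state for an edge $u\to w$ is prepared by $u$, which sends one half to $w$. The stages need no other communication, so each latent vertex can perform its part of every stage when its turn comes. It then forwards its records to every vertex in its reach. Each wire $c\to v$ with $v\in V$ is forwarded to $v$, as are the values of $\pa_\G(v)$. If $c=(S,K)$ and $v\in S$, then $v$ is in the reach of every vertex of $K$. Thus $v$ can correct its wires and measure as it does in $\bar\K$.

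To bound the error, fix $x_V$ in (\ref{eq:born}). Working backwards from the last stage, replace each stage and its corrections by the channel it approximates. Each replacement changes the probability by at most $\epsilon$, and we end with the given realization of $\bar\K$. As $\epsilon$ is arbitrary, the second inclusion holds.

Hence $\cQ(\D)=\cQ(\bar\K)$. A homomorphism is a map of canonical DAGs to which Lemma \ref{lem:merge} applies, and this gives the last claim.
\end{proof}

It follows that intermediate latents never need to be composed in sequence.

\begin{cor}
Every DAG has the same closed model as one in which all children of intermediate latent vertices are observed.
\end{cor}

\begin{proof}
Add the edges $u\to v$ for $u\in U$ and $v\in\rch(u)$. Then replace each edge $u\to w$ between latent vertices by a new root with children $u$ and $w$. The old vertices keep their reaches and observed parents, and the new root has reach $\rch(u)$. The components of each $U_S$ therefore correspond, and the projection is unchanged.
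\end{proof}

\section{Splitting a Latent Vertex into Pairs} \label{sec:pairs}

The graphs in Figure \ref{fig:cw} have different projections, since $y$ is a parent of the cell of type $\{b,c,d\}$ only in the first. Even so, their closed models agree. The idea is to prepare for every value of $y$ in advance, in such a way that the unwanted preparations can be undone.

\begin{thm} \label{thm:pairs}
Let $u$ be a latent vertex of $\D$ with exactly one latent parent, whose children form a set $S\subseteq V$ with $|S|\ge2$. Form $\D^u$ by replacing $u$ with latent vertices $u_e$, one for each pair $e\subseteq S$, where $u_e$ has parents $\pa_\D(u)$ and children $e$. Then
\[
\Q(\D^u)\subseteq\Q(\D)\subseteq\cQ(\D^u).
\]
In particular $\cQ(\D_{\rm bi})=\cQ(\D_{\rm tri})$.
\end{thm}

\begin{proof}
The first inclusion follows from Lemma \ref{lem:merge}. For the second, take a realization of $\D$. Let $\lambda$ be the latent parent of $u$, let $L$ be the wire $\lambda\to u$, and number the joint values of the observed parents of $u$ as $y=1,\dots,m$. On input $y$, the vertex $u$ applies a channel $\Phi_y$ from $L$ to $\bigotimes_{i\in S}L_i$. By enlarging one $L_i$ we may assume that each $\Phi_y$ is isometric, so there is a channel $\Phi_y^-$ with $\Phi_y^-\Phi_y=\mathrm{id}$.

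Imagine parties indexed by $S$, one of whom holds $L$. They carry out $m$ stages, each consisting of steps (i) and (ii) of Lemma \ref{lem:inst} on the complete graph, with output $L_i$ assigned to party $i$. Stage $1$ is for the channel $\Phi_1$. Stage $k>1$ is for the channel that reads the records of stage $k-1$, corrects the outputs of that stage, and applies $\Phi_k\Phi_{k-1}^-$. If the parties stopped after stage $y$ and applied its corrections, they would implement $\Phi_y$ to within $y\epsilon$.

Dilate the operation of party $i$ in stage $k$ to an isometry $W_{i,k}$. Let it produce $L_i$, an environment, a copy of the record for use in stage $k+1$, and one further copy addressed to each $j\in S$, including $i$. We call these further copies \emph{letters}. Later stages do not touch the letters or the environment.

In $\D^u$, let $\lambda$ prepare all the shared states and apply all the $W_{i,k}$ itself. It sends the letters between distinct parties $i$ and $j$ to $u_{ij}$. Every other system belonging to party $i$ is forwarded to the vertex $i$. On input $y$, the vertex $u_{ij}$ delivers the letters of stage $y$ to their addressees, returns all other letters to their senders, and passes on $y$.

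Vertex $i$ now holds the entire output of the composite isometry $W_{i,m}\cdots W_{i,y+1}$, and inverts it exactly. What remains is the state after stage $y$, with every record of that stage known to every party. So $i$ can apply its correction, and then measure as it does in $\D$. Each probability (\ref{eq:born}) changes by at most $m\epsilon$.
\end{proof}

We now compare the exact models. For $t\in(0,\pi/2)$ define $P_t\in\Q(\D_{\rm tri})$ as follows. The settings $x,y$ are uniform bits, and $\lambda$ prepares the pair $(\ket{00}+\ket{11})/\sqrt2$. Vertex $a$ measures $\sigma_z$ if $x=0$ and $\sigma_x$ if $x=1$. Vertex $u$ measures $\sigma_z\cos t+(-1)^y\sigma_x\sin t$, and $b,c,d$ all report the outcome.

The distribution $P_{\pi/4}$ violates the CHSH inequality maximally, and \citet{cw24} conjectured that it lies outside $\Q(\D_{\rm bi})$. A threshold secret sharing code, of the kind introduced by \citet{cgl99}, shows otherwise.

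\begin{exm}
For $t=\pi/4$, choose a basis in which the two observables of $u$ are $\sigma_z$ and $\sigma_x$. Take distinct $g_{bc},g_{bd},g_{cd}\in\mathbb F_2^2$. Let $\lambda$ encode the qubit into three shares of two qubits each, by
\[
\ket{s}\mapsto\frac12\sum_{r\in\mathbb F_2^2}\ket{r+sg_{bc}}\ket{r+sg_{bd}}\ket{r+sg_{cd}},\qquad s\in\mathbb F_2 .
\]
Each $u_e$ measures the qubits of share $e$ and sends the results to both children, so each of $b,c,d$ sees the results from two shares.

If $y=0$ they measure $\sigma_z$, and any two shares agree exactly when $s=0$. If $y=1$ they measure $\sigma_x$. For each $e$, translating every share $f$ by $g_f+g_e$ acts on the code as $s\mapsto s+1$. This translation is a product of operators $\sigma_x$ on the two shares other than $e$. In both cases, then, $b$, $c$ and $d$ all learn the required outcome, and $P_{\pi/4}\in\Q(\D_{\rm bi})$.
\end{exm}

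Such angles are exceptional. The next proof follows the idea of \citet{ek09} that local generators act trivially on a code. We claim no originality for the general strategy of differentiating along a semi-algebraic family of exact protocols.

\begin{prop} \label{prop:exact}
We have $P_t\in\Q(\D_{\rm bi})$ for only countably many $t$. Hence $\Q(\D_{\rm bi})$ is not closed, and is strictly contained in $\Q(\D_{\rm tri})$.
\end{prop}

\begin{proof}
By Remark \ref{rmk:dilate} we may assume that $\lambda$ prepares a unit vector $\psi$, and that $a$ measures Hermitian unitaries $A_0,A_1$. Each $u_e$ applies a unitary depending on $y$. Each $v\in\{b,c,d\}$ does the same, and then measures a fixed Hermitian unitary. Let $O_{v,y}$ be the observable of $v$ pulled back to the space of $\psi$, and write $B_y=O_{b,y}$.

For fixed dimensions, the realizations of the distributions $P_t$ form a semi-algebraic set, if we include $(\cos t,\sin t)$ among the coordinates. Every semi-algebraic set is a finite union of connected smooth submanifolds \citep[Section 2.9]{bcr98}. It therefore suffices to show that $t$ is constant along any smooth curve of realizations.

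Under $P_t$ the expectations of $A_0(B_0+B_1)$ and $A_1(B_0-B_1)$ are $2\cos t$ and $2\sin t$. Expanding the squares gives
\[
\|(B_0+B_1-2A_0\cos t)\psi\|^2+\|(B_0-B_1-2A_1\sin t)\psi\|^2=0 .
\]
So $B_y\psi=(A_0\cos t+(-1)^yA_1\sin t)\psi$, and $J=B_0B_1+B_1B_0$ satisfies $J\psi=2\cos(2t)\psi$. Let $\Pi$ project onto the support of the state obtained by tracing out the wire to $a$. Then $\Pi$ fixes $\psi$, $B_0\psi$ and $B_1\psi$. Since $b,c,d$ always agree, we also have $O_{v,y}\Pi=B_y\Pi$ and $\Pi O_{v,y}=\Pi B_y$ for each $v$.

Now differentiate along the curve. Each of the six unitaries used on input $y$ influences at most two of $b,c,d$. Hence $\dot B_y$ is a sum of commutators $[B_y,G]$, where each generator $G$ commutes with $O_{v,y}$ for some $v$. For that $v$,
\[
\Pi[B_y,G]\Pi=\Pi[O_{v,y},G]\Pi=0 .
\]
Thus $\Pi\dot B_y\Pi=0$, and so $\ev{\psi,\dot J\psi}=0$. Moreover $\mathrm{Re}\ev{\dot\psi,J\psi}=2\cos(2t)\,\mathrm{Re}\ev{\dot\psi,\psi}=0$. It follows that $\ev{\psi,J\psi}=2\cos 2t$ is constant.
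\end{proof}

\section{Models on Four Variables} \label{sec:four}

We now study the \emph{tetrahedron}: the mDAG on four vertices with no directed edges, whose maximal faces are the four triples. The separating distributions are built from one familiar experiment.

\begin{dfn}
In a \emph{test} with settings $R,y\in\{\pm1\}$, two vertices share the pair $(\ket{00}+\ket{11})/\sqrt2$. The first measures $\sigma_z$ if $R=1$ and $\sigma_x$ otherwise, obtaining $w$. The second measures $(\sigma_z+y\sigma_x)/\sqrt2$, obtaining $z$. The settings will always be independent uniform signs, and
\begin{equation} \label{eq:chsh}
\mathbb E[wz\,|\,R,y]=\begin{cases}-1/\sqrt2&\text{if }R=y=-1,\\ \phantom{-}1/\sqrt2&\text{otherwise.}\end{cases}
\end{equation}
\end{dfn}

\subsection{The 64 Variants}

Let $F$ be a set of pairs from $V=\{a,b,c,d\}$. The DAG $\T_F$ has a root $s_v$ with observed children $V\setminus\{v\}$ for each $v\in V$. For each $e\in F$ it also has a latent vertex $u_e$, with children $e$ and parents $\{s_v:v\notin e\}$. \citet{cw24} separated some of these 64 graphs, and stated their belief that all are distinct.

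\begin{thm} \label{thm:tetra}
$\Q(\T_F)\subseteq\cQ(\T_{F'})$ if and only if $F\subseteq F'$.
\end{thm}

The proof is in Appendix \ref{app:tetra}. As we show next, these 64 models are far from being the whole list.

\subsection{Infinitely Many Models}

A \emph{coloured graph} is a non-empty finite simple graph without isolated vertices, properly coloured by $\{1,2,3\}$. Homomorphisms of coloured graphs preserve edges and colours.

\begin{dfn}
For a coloured graph $H$, the DAG $\D_H$ has observed vertices $\{0,1,2,3\}$ and the following latent vertices (see Figure \ref{fig:dh}).
\begin{itemize}
\item Each vertex $h$ of $H$ is a latent vertex, called a \emph{relay}. If it has colour $i$, its children are $\{1,2,3\}\setminus\{i\}$.
\item For each vertex $h$ there is a root $q_h$, with children $h$ and $0$.
\item For each edge $e=\{h,k\}$ there is a root $s_e$, with children $h$ and $k$.
\end{itemize}
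\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[ob] (o) at (0,3.5) {$0$};
\node[lt] (p) at (-2.4,2.4) {$q_h$}; \node[lt] (s) at (0,2.4) {$s_e$};
\node[lt] (q) at (2.4,2.4) {$q_k$};
\node[lt] (h) at (-1.2,1.2) {$h$}; \node[lt] (k) at (1.2,1.2) {$k$};
\node[ob] (b) at (-2.4,0) {$2$}; \node[ob] (c) at (0,0) {$3$}; \node[ob] (a) at (2.4,0) {$1$};
\foreach \s/\t in {p/o,q/o,p/h,s/h,s/k,q/k,h/b,h/c,k/c,k/a} \draw[ed,red] (\s)--(\t);
\end{tikzpicture}
\caption{The DAG $\D_H$ for a single edge $e=\{h,k\}$, with colours $1$ and $2$.}
\label{fig:dh}
\end{figure}

Whenever $H$ uses all three colours, the mDAG of $\D_H$ is the tetrahedron.

We define $P_H\in\Q(\D_H)$ as follows. Each $s_e$ emits a uniform sign $t_e$, which is reported by $1$, $2$ and $3$. Each $q_h$ emits a uniform sign $y_h$, which is reported by $0$ and both children of $h$. Fix a neighbour $\nu(h)$ of each vertex $h$. For every set $J$ of one or two edges at $h$, the vertices $h$ and $0$ perform a test on a separate pair supplied by $q_h$, with settings
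\[
R=\prod_{e\in J}t_e,\qquad y=y_{\nu(h)} .
\]
Both children of $h$ report $w$, and $0$ reports $z$. Each observed variable is the list of signs that its vertex reports.

\begin{thm} \label{thm:hom}
For coloured graphs $H$ and $H'$ the following are equivalent:
\begin{enumerate}[(i)]
\item there is a homomorphism $H\to H'$;
\item $\Q(\D_H)\subseteq\Q(\D_{H'})$;
\item $\cQ(\D_H)\subseteq\cQ(\D_{H'})$;
\item $P_H\in\cQ(\D_{H'})$.
\end{enumerate}
\end{thm}

\begin{proof}
A homomorphism $\phi$ extends to the roots by $q_h\mapsto q_{\phi(h)}$ and $s_e\mapsto s_{\phi(e)}$, so (i) implies (ii) by Lemma \ref{lem:merge}. Clearly (ii) implies (iii), and (iii) implies (iv). The remaining implication is proved in Appendix \ref{app:hom}.
\end{proof}

The idea of that last step is that the setting $R$ of any test at $h$ must come from the parents of a single relay of $\D_{H'}$. This relay is the image of $h$.

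\begin{cor} \label{cor:inf}
Order the DAGs whose mDAG is the tetrahedron by inclusion of their quantum models, or of their closed models. In either case:
\begin{enumerate}[(a)]
\item there are infinite strictly increasing chains and infinite antichains;
\item every countable partial order embeds;
\item deciding whether two DAGs have the same model is NP-hard.
\end{enumerate}
\end{cor}

\begin{proof}
Let $F$ be a finite directed graph without isolated vertices. Form $H(F)$ by giving its vertices colour $1$, and replacing each arc $(p,p')$ by a path $p,m,m',p'$ with new vertices $m,m'$ of colours $2,3$. Each new vertex has exactly one neighbour of each other colour. A homomorphism $H(F)\to H(F')$ therefore takes the path of an arc to the path of an arc, and one exists if and only if there is a homomorphism $F\to F'$.

Now apply Theorem \ref{thm:hom}. For (a), use directed paths of increasing length, and directed cycles of prime length. For (b), use the theorem of \citet{hn05} that every countable partial order embeds in the homomorphism order of finite oriented paths. For (c), regard undirected graphs as symmetric directed graphs. Then $F$ is 3-colourable exactly when there are homomorphisms in both directions between $K_3$ and the disjoint union of $F$ and $K_3$.
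\end{proof}

\subsection{Three Variables}

\citet{cw24} remark that intermediate latents first matter with four observed vertices. We include the short argument, which makes the threshold exact.

\begin{cor}
The number of quantum models, or of closed models, over $n$ observed vertices is finite if and only if $n\le3$.
\end{cor}

\begin{proof}
For $n\ge4$, add isolated observed vertices to the graphs of Corollary \ref{cor:inf}. For $n\le3$ we show that $\Q(\D)=\Q(\bar\G)$. If some latent vertex has reach $V$, both models contain every distribution. Otherwise, let $\K=\mathfrak q(\D)$. Each latent vertex of $\bar\K$ has two observed children and no latent parents, and both children see all its observed parents. It may therefore prepare one state for every value of those parents, and leave the children to select the right one. Merging latent vertices with the same children now gives $\Q(\D)\subseteq\Q(\bar\K)\subseteq\Q(\bar\G)\subseteq\Q(\D)$.
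\end{proof}

\section{Discussion} \label{sec:disc}

Cellular mDAGs give an exhaustive list of closed quantum models, and from four variables onwards no finite list will do. Interventions on observed variables do not change the second conclusion, since in $\D_H$ those variables have no children. Any answer to the question of \citet{aws24} must therefore include the homomorphism problem for directed graphs.

The sufficient condition in Theorem \ref{thm:proj} is not necessary in general, as Theorem \ref{thm:pairs} shows, and we have not determined all the further equivalences. The state-spaces of $P_H$ grow with $H$, and we do not know whether infinitely many closed models occur on one fixed state-space. Finally, Proposition \ref{prop:exact} uses finite dimensions in an essential way, and says nothing about exact realizations with infinite-dimensional systems.

\appendix

\section{Technical Proofs}

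\subsection{Operator Lemmas}

Let $\D$ be one of the graphs $\T_F$ or $\D_H$, and take a sequence of realizations whose distributions converge to $P$. Put them in the form of Remark \ref{rmk:dilate}, and pull all observables back to the tensor product of the roots' spaces. The state there is a product $\Psi=\bigotimes_s\psi_s$. Observables of different vertices commute, and those of $v$ act only on roots that are ancestors of $v$. A reported sign $R$ gives a Hermitian unitary, which we write as $R_v$ when the reporting vertex matters.

We suppress the index of the sequence. Dimensions may grow, but every operator applied to a vector below has bounded norm along the sequence. We write $\xi\approx\eta$ if $\|\xi-\eta\|\to0$, and $\ev{O}=\ev{\Psi,O\Psi}$.

For a set $N$ of roots, let $\Pi_N$ project onto $\psi_s$ in each factor $s\notin N$. Let $E_N(O)$ be the partial expectation of $O$ over those factors. Thus $E_N$ is a positive unital map into the operators on $N$, and $\Pi_NO\Psi=E_N(O)\Psi$. Say that $\xi$ is \emph{carried by} $N$ if $\Pi_N\xi\approx\xi$. A unit vector with $\ev{\Psi,\xi}\to0$ is not carried by the empty set.

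Parts (a) and (b) of the next lemma transcribe the argument of \citet[Lemma A.2]{evans16}, with $\Pi_N$ in place of conditional expectation.

\begin{lem} \label{lem:basic}
\begin{enumerate}[(a)]
\item If $\xi$ is carried by $T$, then $\Pi_N\xi\approx\Pi_{N\cap T}\xi$. In particular, a vector carried by both $N$ and $T$ is carried by $N\cap T$.
\item Suppose that fixed real functions $f_v(X_v)$, $v\in S$, are almost surely equal under $P$, and let $O_v$ be their observables. Then $O_v\Psi\approx O_{v'}\Psi$ for $v,v'\in S$, and these vectors are carried by the common root ancestors of $S$.
\item If $F\Psi$ is carried by $T$, and $K$ does not act on $T$, then $\ev{KF}-\ev{K}\ev{F}\to0$.
\item If $0\le r,r'\le1$ commute and $r\Psi\approx r'\Psi$, then $g(r)\Psi\approx g(r')\Psi$ for every continuous $g$.
\item If $-m\le O\le m$, then $O=m^{1/2}Ym^{1/2}$ for a Hermitian contraction $Y$ in the algebra generated by $m$ and $O$.
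\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\Pi_N\Pi_T=\Pi_{N\cap T}$. For (b), $\|(O_v-O_{v'})\Psi\|^2$ is the mean of $(f_v-f_{v'})^2$, which tends to zero. Each $O_v\Psi$ is carried by the root ancestors of $v$, so (a) applies. For (c), insert $\Pi_T$ in $\ev{K^*\Psi,F\Psi}$ and use $\Pi_TK^*\Psi=\ev{K^*}\Psi$. For (d), $r-r'$ tends to zero in probability under the joint spectral distribution, and $g$ is uniformly continuous. For (e), take $Y=m^{-1/2}Om^{-1/2}$, with inverses on the support of $m$.
\end{proof}

Next we adapt the usual sum-of-squares analysis of the CHSH test to settings that come from roots.

\begin{lem} \label{lem:chsh}
Suppose that one vertex reports $(R,w)$ and another reports $(y,z)$, and that under $P$ the settings are independent and uniform and (\ref{eq:chsh}) holds. Put $F^\pm=(1\pm R)/2$. Let $N$ and $T$ be disjoint sets of roots such that
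\begin{enumerate}[(i)]
\item $y$ and $z$ do not act on $T$, and $y\Psi$ is carried by the complement of $N$;
\item $R\Psi$ is carried by $T$, and the vectors $wF^\pm\Psi$ are carried by $N\cup T$;
\item $E_N(y)$, $E_N(z)$ and $E_N(yz)$ lie in a unital $*$-algebra $\mathcal C$ of operators on $N$ that commute with $R$ and $w$.
\end{enumerate}
Then there are Hermitian $X,Z\in\mathcal C$, of norm at most $\sqrt2$, with
\begin{gather}
wF^+\Psi\approx XF^+\Psi,\qquad wF^-\Psi\approx ZF^-\Psi, \label{eq:pred}\\
X^2\Psi\approx Z^2\Psi\approx\Psi,\qquad (XZ+ZX)\Psi\approx0. \label{eq:anti}
\end{gather}
\end{lem}

\begin{proof}
Let $m_\pm=E_N(1\pm y)$ and $C_\pm=E_N(z(1\pm y))$. Since $-m_\pm\le C_\pm\le m_\pm$, we can write $C_\pm=m_\pm^{1/2}K_\pm m_\pm^{1/2}$ with Hermitian contractions $K_\pm\in\mathcal C$. By (i) and Lemma \ref{lem:basic}(a) we have $m_\pm\Psi\approx\Psi$, and hence $m_\pm^{1/2}\Psi\approx\Psi$. For any signs $\sigma,\tau$,
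\[
\ev{wF^\sigma K_\tau}=\ev{wF^\sigma C_\tau}+o(1)=\ev{wF^\sigma z(1+\tau y)}+o(1).
\]
The first equality uses (iii). The second uses (ii) and $C_\tau\Psi=\Pi_{N\cup T}\,z(1+\tau y)\Psi$.

Put $X=(K_++K_-)/\sqrt2$ and $Z=(K_+-K_-)/\sqrt2$. By (\ref{eq:chsh}), both $\ev{wF^+X}$ and $\ev{wF^-Z}$ tend to $\frac12$. Using Lemma \ref{lem:basic}(c) and $X^2+Z^2=K_+^2+K_-^2$, we get
\[
\|(w-X)F^+\Psi\|^2+\|(w-Z)F^-\Psi\|^2=\tfrac12\ev{K_+^2+K_-^2}-1+o(1).
\]
As $K_\pm^2\le1$, this proves (\ref{eq:pred}) and $K_\pm^2\Psi\approx\Psi$. Therefore $(XZ+ZX)\Psi=(K_+^2-K_-^2)\Psi\approx0$. Finally $(X^2-1)F^+\Psi=(X+w)(X-w)F^+\Psi\approx0$, so $\ev{(X^2-1)^2}\to0$ by Lemma \ref{lem:basic}(c). The same holds for $Z$.
\end{proof}

Our contradictions will come from the following form of monogamy.

\begin{lem} \label{lem:mono}
Suppose that (\ref{eq:anti}) holds with $\chi$ in place of $\Psi$. Let $Y,Y'$ commute with each other and with $X$ and $Z$. If $X\chi\approx Y\chi$ and $Z\chi\approx Y'\chi$, then $\chi\approx0$.
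\end{lem}

\begin{proof}
We have $XZ\chi\approx Y'X\chi\approx YY'\chi$, and similarly $ZX\chi\approx YY'\chi$. So $YY'\chi\approx0$. In the same way $Y^2\chi\approx X^2\chi\approx\chi$ and $(Y')^2\chi\approx\chi$, whence $\chi\approx(YY')^2\chi\approx0$.
\end{proof}

The last lemma is an intersection property like Lemma \ref{lem:basic}(a), but for parts of entangled systems. It is essential that its constants do not depend on the dimension. The predictor comes from the pretty good measurement, and the factor $2$ is familiar from \citet{barnum02} and \citet{mlw25}.

\begin{lem} \label{lem:inter}
Let $\chi=\chi_1\otimes\chi_2$, where $\chi_k$ is a unit vector in $A_k\otimes B_k\otimes C_k$. Let $X$, $Y_1$ and $Y_2$ be Hermitian operators on $C_1C_2$, $A_1A_2B_2$ and $A_1B_1A_2$ respectively. Then there is a Hermitian $Y$ on $A_1A_2$ with $\|Y\|\le\|X\|$ and
\[
\|(X-Y)\chi\|^2\le2\|(X-Y_1)\chi\|^2+2\|(X-Y_2)\chi\|^2 .
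\]
\end{lem}

\begin{proof}
For a state $\rho$ on systems $C\otimes L$, and an operator $O$ on $C$, define
\[
\sigma(O)=\tr_C[(O\otimes1)\rho],\quad
\Lambda_L(O)=\rho_L^{-1/2}\sigma(O)\rho_L^{-1/2},\quad
f_L(O)=\|\rho_L^{-1/4}\sigma(O)\rho_L^{-1/4}\|_2^2 .
\]
Inverses are taken on the support of $\rho_L$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Completing the square shows that
\begin{equation} \label{eq:var}
f_L(O)=\max_W\big\{2\,\mathrm{Re}\tr(W^*\sigma(O))-\tr(W^*\rho_L^{1/2}W\rho_L^{1/2})\big\}.
\end{equation}
The function $\rho\mapsto\tr(W^*\rho^{1/2}W\rho^{1/2})$ is concave \citep{lieb73}. If $W$ acts on $L$, averaging over the unitaries of a further system $L'$ therefore gives
\[
\tr(W^*\rho_{LL'}^{1/2}W\rho_{LL'}^{1/2})\le\tr(W^*\rho_L^{1/2}W\rho_L^{1/2}).
\]
By (\ref{eq:var}), $f_L\le f_{LL'}$ as Hermitian forms.

Now take $C=C_1C_2$, use the marginals of $\chi$, and put $\delta(L)=\|X\chi\|^2-f_L(X)$. For every Hermitian $W$ on $L$ we claim that
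\begin{equation} \label{eq:two}
\tfrac12\|(X-\Lambda_L(X))\chi\|^2\le\delta(L)\le\|(X-W)\chi\|^2 .
\end{equation}
The upper bound follows from (\ref{eq:var}), since $\tr(W\rho_L^{1/2}W\rho_L^{1/2})\le\tr(\rho_LW^2)$ by the Cauchy--Schwarz inequality. For the lower bound, $\Lambda_L$ is positive, and unital onto the support of $\rho_L$. Hence $\|\Lambda_L(X)\|\le\|X\|$ and $\Lambda_L(X)^2\le\Lambda_L(X^2)$ \citep{kadison52}. This gives $\|\Lambda_L(X)\chi\|^2\le\|X\chi\|^2$, while $\ev{X\chi,\Lambda_L(X)\chi}=f_L(X)$. The claim follows.

Since $\chi$ is a product, $f_{L_1L_2}=f_{L_1}\otimes f_{L_2}$ whenever $L_k$ is $A_k$ or $A_kB_k$. Here $f_{L_k}$ is a form on the operators of $C_k$. The form
\[
(f_{A_1B_1}-f_{A_1})\otimes(f_{A_2B_2}-f_{A_2})
\]
is positive semidefinite, and evaluating it at $X$ gives
\[
\delta(A_1A_2)+\delta(A_1B_1A_2B_2)\le\delta(A_1A_2B_2)+\delta(A_1B_1A_2).
\]
By (\ref{eq:two}) every term is non-negative, and $Y=\Lambda_{A_1A_2}(X)$ has the stated properties.
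\end{proof}

\subsection{Proof of Theorem \ref{thm:tetra}} \label{app:tetra}

If $F\subseteq F'$ then $\T_F$ is a subgraph of $\T_{F'}$, and the inclusion is clear. Suppose instead that $\{a,b\}\in F\setminus F'$. Define $P\in\Q(\T_F)$ as follows. The root $s_c$ emits a uniform sign $R$, reported by $a,b,d$. The root $s_b$ emits a uniform sign $y$, reported by $a,c,d$. The vertices $u_{ab}$ and $c$ perform a test on a pair from $s_d$. Then $a$ and $b$ report $w$, and $c$ reports $z$.

Assume that $P\in\cQ(\T_{F'})$. By Lemma \ref{lem:basic}(b), $R\Psi$ is carried by $\{s_c\}$ and $y\Psi$ by $\{s_b\}$. Put $N=\{s_a,s_d\}$ and $T=\{s_b\}$, and let $\mathcal C$ be generated by the operators $E_N(O)$, where $O$ is an observable of $b$.

Such an $O$ does not act on $s_b$, and acts on $s_c$ only through the wires to $b$ and (if present) $u_{bd}$. So $E_N(O)$ is a partial expectation over those wires alone. Because $u_{ab}$ is absent, no observable of $a$ or $c$ acts on them. Hence $\mathcal C$ commutes with the observables of both $a$ and $c$.

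Equation (\ref{eq:chsh}) is symmetric in $(R,w)$ and $(y,z)$, so we may apply Lemma \ref{lem:chsh} with the roles of $(R_b,w_b)$ and $(y_c,z)$ exchanged. Writing $G^\pm=(1\pm y_c)/2$, we obtain $X,Z\in\mathcal C$ that satisfy (\ref{eq:anti}) and
\[
zG^+\Psi\approx XG^+\Psi,\qquad zG^-\Psi\approx ZG^-\Psi .
\]
Let $F_v^+=(1+R_v)/2$. By (\ref{eq:chsh}), $\ev{w_bF_b^+zG^\pm}\to1/(4\sqrt2)$. Lemma \ref{lem:basic}(c) then shows that $\ev{w_bF_b^+X}$ and $\ev{w_bF_b^+Z}$ tend to $1/(2\sqrt2)$.

Put $K=(X+Z)/\sqrt2$. Since $w_aF_a^+\Psi\approx w_bF_b^+\Psi$, we have $\ev{w_aF_a^+K}\to\frac12$. Also $K^2\Psi\approx\Psi$ by (\ref{eq:anti}), and expanding the square gives $(w_a-K)F_a^+\Psi\approx0$. Thus $\chi=F_a^+G^+\Psi$ satisfies
\[
X\chi\approx z\chi,\qquad Z\chi\approx(\sqrt2\,w_a-z)\chi .
\]
It also satisfies (\ref{eq:anti}), as $F_a^+G^+$ commutes with $\mathcal C$. Lemma \ref{lem:mono} gives $\chi\approx0$, whereas $\|\chi\|^2\to\frac14$. \qed

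\subsection{Proof of Theorem \ref{thm:hom}} \label{app:hom}

Take a sequence of realizations of $\D_{H'}$ whose distributions converge to $P_H$. We shall pass to subsequences finitely many times.

Fix a colour $i$, and write $\{a,b\}=\{1,2,3\}\setminus\{i\}$. The relays of colour $i$ in $\D_{H'}$ have disjoint sets of parents, because the colouring is proper. These sets, together with the set $\beta_*$ of all remaining roots, will be called \emph{blocks}. Define three systems:
\begin{itemize}
\item $A$ consists of the wires from relays of colour $i$ to $a$, and all wires entering relays of colour $b$;
\item $B$ is defined in the same way, with $a$ and $b$ exchanged;
\item $C$ consists of the wires entering $0$.
\end{itemize}
The unitaries of the relays of colour $i$ identify the whole space with $A\otimes B\otimes C$. The observables of $a$, $b$ and $0$ act on $A$, $B$ and $C$ respectively. Each of these unitaries acts within one block, so the space of any union of blocks is a product of a factor of $A$, a factor of $B$ and a factor of $C$.

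\begin{lem} \label{lem:block}
Let $R$ be the first setting of a test at a vertex of $H$ of colour $i$. Along a subsequence, $R\Psi$ is carried by $\pa(h')$ for a single relay $h'$ of colour $i$ in $\D_{H'}$.
\end{lem}

\begin{proof}
Let $T$ be the set of all roots $s_e$ of $\D_{H'}$, and $N$ the set of roots $q_{h'}$ with $h'$ of colour $i$. The common root ancestors of $1,2,3$ are $T$, and those of $a,b$ are $N\cup T$. The second setting $y$ belongs to a vertex whose colour is not $i$. It is therefore reported by the observed vertex $i$, which has no ancestor in $N$.

By Lemma \ref{lem:basic}(b), the hypotheses of Lemma \ref{lem:chsh} hold, with $\mathcal C$ the operators on the wires from $N$ to $0$. We obtain $X,Z$ on $C$ satisfying (\ref{eq:anti}). They satisfy (\ref{eq:pred}) for the observables of either $a$ or $b$, since these vertices agree on $(R,w)$.

Split the blocks into two groups, with unions $M_1$ and $M_2$. Then $\Psi=\Psi_1\otimes\Psi_2$, with $\Psi_k\in A_k\otimes B_k\otimes C_k$. Put
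\[
r_k=E_{M_k}(F_b^+),\qquad \tilde r_k=E_{M_k}(F_a^+).
\]
These lie between $0$ and $1$, and act on $B_k$ and $A_k$ respectively. Moreover $r_k\Psi\approx\tilde r_k\Psi$ and $\ev{r_k}\to\frac12$. Let $\chi_k$ be the unit vector proportional to $r_k^{1/2}\Psi_k$.

\emph{Step 1: $X$ can be predicted from $A_1A_2B_2$ in the state $\chi_1\otimes\Psi_2$.}
Let $m$ and $O$ be the partial expectations of $F_a^+$ and $w_aF_a^+$ over the roots in $T\cap M_2$. Operators on $B_1C$ do not act on those roots, and commute with the observables of $a$. So they commute with $m$ and $O$, which therefore act on $A_1A_2B_2$. As $-m\le O\le m$, we have $O=m^{1/2}Y_0m^{1/2}$ for a Hermitian contraction $Y_0$ on $A_1A_2B_2$. Then
\begin{align*}
\|(X-Y_0)m^{1/2}\Psi\|^2&\le\ev{X^2m}-2\ev{XO}+\ev{m}\\
&=\|(X-w_a)F_a^+\Psi\|^2\to0 .
\end{align*}
Since $F_a^+\Psi\approx F_b^+\Psi$ is carried by $T$, Lemma \ref{lem:basic}(a) gives $m\Psi\approx\Pi_{T\cap M_1}F_a^+\Psi\approx r_1\Psi$. The operators $m$ and $r_1$ commute, so $m^{1/2}\Psi\approx r_1^{1/2}\Psi$. Hence $(X-Y_0)(\chi_1\otimes\Psi_2)\approx0$.

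\emph{Step 2: $X$ can be predicted from $A$ in the state $\chi_1\otimes\chi_2$.}
For any sequence of contractions $K$ on $C_2$, Lemma \ref{lem:basic}(c) gives
\[
\ev{\chi_2,K\chi_2}=\ev{KF_b^+}/\ev{F_b^+}=\ev{K}+o(1).
\]
So the trace distance between the marginals of $\chi_2$ and $\Psi_2$ on $C_2$ tends to zero, and their fidelity tends to one. The fidelity is the largest overlap between purifications \citep{uhlmann76}, so there is a unitary $W$ on $A_2B_2$ with $W\Psi_2\approx\chi_2$. Thus $Y_1=WY_0W^*$ acts on $A_1A_2B_2$ and satisfies $(X-Y_1)(\chi_1\otimes\chi_2)\approx0$.

Exchanging the groups gives a similar operator $Y_2$ on $A_1B_1A_2$. By Lemma \ref{lem:inter} there is a bounded $Y$ on $A$ with
\begin{equation} \label{eq:X}
(X-Y)\,r_1^{1/2}r_2^{1/2}\Psi\approx0 .
\end{equation}
Now repeat both steps with $a$ and $b$ exchanged, and with $F^-$ and $Z$ in place of $F^+$ and $X$. This gives a bounded $Y'$ on $B$ with
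\begin{equation} \label{eq:Z}
(Z-Y')(1-\tilde r_1)^{1/2}(1-\tilde r_2)^{1/2}\Psi\approx0 .
\end{equation}

\emph{Step 3: $R\Psi$ is carried by one group.}
Let $g(r)=(r(1-r))^{1/2}$ and $\chi=g(r_1)g(r_2)\Psi$. By Lemma \ref{lem:basic}(d), $\chi\approx g(\tilde r_1)g(\tilde r_2)\Psi$. Multiply (\ref{eq:X}) by $(1-r_1)^{1/2}(1-r_2)^{1/2}$, which acts on $B$. Multiply (\ref{eq:Z}) by $\tilde r_1^{1/2}\tilde r_2^{1/2}$, which acts on $A$. We find that $X\chi\approx Y\chi$ and $Z\chi\approx Y'\chi$.

The vector $\chi$ inherits (\ref{eq:anti}) from $\Psi$, because $g(r_1)g(r_2)$ acts on $B$. So $\chi\approx0$ by Lemma \ref{lem:mono}. On the other hand $\Pi_{M_k}R_b\Psi=(2r_k-1)\Psi$, and therefore
\[
16\|\chi\|^2=\prod_{k=1}^2 4\ev{r_k(1-r_k)}=\prod_{k=1}^2\|(1-\Pi_{M_k})R_b\Psi\|^2 .
\]
Along a subsequence, then, $R\Psi$ is carried by $M_1$ or by $M_2$.

\emph{Step 4: conclusion.}
Apply Step 3 with $M_1$ equal to each block in turn. If the second alternative always held, $R\Psi$ would be carried by the empty set, which is impossible as $\ev{R}\to0$. So it is carried by one block.

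Suppose that this block is $\beta_*$, and let $M$ be its complement. Then $\Pi_MF^\pm\Psi\approx\frac12\Psi$, and $\Pi_M$ commutes with $X$ and $Z$ because $N\subseteq M$. Applying $\Pi_M$ to (\ref{eq:pred}) gives
\[
X\Psi\approx2E_M(w_aF_a^+)\Psi,\qquad Z\Psi\approx2E_M(w_bF_b^-)\Psi .
\]
The operators on the right act on $A$ and $B$ respectively, so Lemma \ref{lem:mono} gives $\Psi\approx0$, a contradiction.
\end{proof}

\begin{proof}[Proof that (iv) implies (i)]
Pass to a subsequence on which the conclusion of Lemma \ref{lem:block} holds for every test. Let $h$ be a vertex of $H$, and $e$ an edge at $h$. The test with $J=\{e\}$ gives a vertex $\phi(h,e)$ of $H'$, of the same colour as $h$, whose parents carry $t_e\Psi$.

We claim that $\phi(h,e)$ does not depend on $e$. Use the blocks and systems defined by the colour of $h$. Suppose that $e$ and $f$ are edges at $h$, and that $t_e\Psi$ and $t_f\Psi$ are carried by different blocks $\beta$ and $\beta'$. The operators $O=E_\beta(t_{e,a})$ and $O'=E_{\beta'}(t_{f,b})$ act on $A$ and $B$ respectively. For the test with $J=\{e,f\}$ we have
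\[
R_a\Psi=t_{e,a}t_{f,a}\Psi\approx t_{e,a}O'\Psi=O't_{e,a}\Psi\approx O'O\Psi .
\]
Any block $\gamma$ differs from at least one of $\beta,\beta'$, and both $\ev{O}$ and $\ev{O'}$ tend to zero. So $\Pi_\gamma R\Psi\approx0$ for every block $\gamma$, contrary to Lemma \ref{lem:block}. This proves the claim, and we may write $\phi(h)$.

Finally, let $e=\{h,k\}$ be an edge of $H$. By Lemma \ref{lem:basic}(a), $t_e\Psi$ is carried by $\pa(\phi(h))\cap\pa(\phi(k))$. This set is non-empty, since $\ev{t_e}\to0$. The relays $\phi(h)$ and $\phi(k)$ have different colours, and distinct relays share a parent only if they are adjacent in $H'$. Hence $\phi$ is a homomorphism.
\end{proof}

\end{document}
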